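\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\mathrm D}
\newcommand{\M}{\mathrm M}
\newcommand{\J}{\mathrm J}
\newcommand{\cC}{\mathcal C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\half}{\frac{1}{2}}

\title[Half-arc-transitive graphs]{Smallest tetravalent half-arc-transitive graphs with a non-abelian vertex-stabiliser}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20B25, 05E18}
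\keywords{graph, tetravalent, half-arc-transitive, vertex-stabiliser}

\begin{document}

\begin{abstract}
A connected graph is half-arc-transitive if its automorphism group has one orbit on vertices, one on edges and two on arcs. Poto\v{c}nik and Po\v{z}ar showed that a tetravalent half-arc-transitive graph whose vertex-stabiliser is dihedral of order $8$ has at least $10752$ vertices. Non-abelian stabilisers of every order $2^s$ with $s\ge3$ are now known to occur. We prove that $10752$ is the minimum over all of them, and that exactly two graphs attain it. We also determine how the minimum grows with $s$. For $s\ge 2600$, a non-abelian stabiliser of order $2^s$ forces at least $18(s-1)\,45^{(s-1)/3}$ vertices. This bound is sharp up to a constant factor for all such $s$, and is attained whenever $s\equiv1\pmod{39}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite connected graph and let $G\le\Aut(\Gamma)$. We say that $G$ is {\em $\half$-arc-transitive}, and that $\Gamma$ is {\em $(G,\half)$-arc-transitive}, if $G$ is transitive on vertices and on edges, but not on {\em arcs} (ordered pairs of adjacent vertices). When this holds for $G=\Aut(\Gamma)$, the graph itself is called {\em $\half$-arc-transitive}, and by its vertex-stabiliser we mean $\Aut(\Gamma)_v$.

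Tutte \cite{Tutte} observed that such graphs have even valence, and Bouwer \cite{Bouwer} found examples of every even valence from $4$ on. For valence $4$, Maru\v{s}i\v{c} and Nedela \cite{MN}, building on work of Glauberman \cite{Glaub}, described the vertex-stabilisers of $\half$-arc-transitive groups; these are the so-called concentric $2$-groups. Realising them in the full automorphism group took much longer. The abelian ones were dealt with in \cite{Mar}. The first non-abelian example, due to Conder and Maru\v{s}i\v{c} \cite{CM}, has $10752$ vertices, and its stabiliser is the dihedral group $\D_4$ of order $8$. A second graph with these parameters was given in \cite{CPS}. Further stabilisers were obtained in \cite{CPS,Spiga,SX,Xia,XZZ}, among them $\D_4\times\ZZ_2^{s-3}$ for every $s\ge3$ \cite{SX}, and Zhou \cite{Zhou} has now shown that every non-trivial concentric group occurs.

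Much less is known about how small these graphs can be. Poto\v{c}nik and Po\v{z}ar \cite{PP} proved that the two graphs of order $10752$ are the smallest ones with stabiliser $\D_4$. For arbitrary stabilisers, the best bound that we know of is due to Spiga and Verret \cite{SV}: apart from the Praeger--Xu graphs and some graphs on at most $8100$ vertices, a tetravalent $(G,\half)$-arc-transitive graph has at least $4|G_v|\log_2|G_v|$ vertices. Our first result extends the theorem of \cite{PP} from $\D_4$ to all non-abelian stabilisers.

\begin{theorem}
\label{the:main}
Every tetravalent $\half$-arc-transitive graph with a non-abelian vertex-stabiliser has at least $10752$ vertices. Exactly two such graphs have $10752$ vertices, namely those of \cite{CM} and \cite{CPS}.
\end{theorem}

Our second result concerns large stabilisers. For $s\ge3$, let $h(s)$ be the least order of a tetravalent $\half$-arc-transitive graph whose vertex-stabiliser is non-abelian of order $2^s$, and put
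$$F(s)=18(s-1)\,45^{(s-1)/3}.$$

\begin{theorem}
\label{the:growth}
For every $s\ge3$ we have $h(s)\ge\min\{F(s),3.57^s\}$, and the ratio $h(s)/F(s)$ is bounded. If $s\ge2600$, then $h(s)\ge F(s)$, with equality whenever $s\equiv1\pmod{39}$.
\end{theorem}

In particular, a tetravalent $\half$-arc-transitive graph with a non-abelian vertex-stabiliser $H$ has more than $|H|^{\log_845}$ vertices, and the exponent $\log_845=1.8306\ldots$ is best possible. The threshold $2600$ comes from the method, and we do not know whether $h(s)\ge F(s)$ holds for all $s$.

As in \cite{PP,SV}, we pass to a normal quotient whose group has a non-abelian socle, and as in \cite{SV} we use $2$-ranks and the classification of finite simple groups to bound the stabiliser. The new step is to show that a graph with fewer than $3.57^s$ vertices is an elementary abelian cover, of a very restricted kind, of an explicit arc-transitive graph (Lemmas~\ref{lem:model} and~\ref{lem:cover}). Theorem~\ref{the:growth} then becomes a question about ternary codes. Theorem~\ref{the:main} is reduced to the computer-assisted census of \cite{PP}, and no further computer search is needed.

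\section{Preliminaries}

Standard facts about simple groups (orders, automorphisms, centralisers of involutions, small representations and $2$-ranks) are taken from \cite{Atlas,GLS}.

\subsection{Concerning quotients and covers}
\label{sec:covers}

Extending a term from \cite{PP}, we call $(\Gamma,G)$ a {\em relevant pair} if $\Gamma$ is a connected tetravalent $(G,\half)$-arc-transitive graph and $G_v$ is non-abelian. One of the two $G$-orbits on arcs is chosen as an orientation of $\Gamma$, so that each vertex has two in-neighbours and two out-neighbours.

We use quotients as in \cite[Section 2]{PP}. If $N$ is a semiregular normal subgroup of $G$, then $\Gamma\to\Gamma/N$ is a regular covering projection, and $(\Gamma/N,G/N)$ is a relevant pair with the same stabiliser. (The quotient is simple, since otherwise it is a doubled cycle, on which $\half$-arc-transitive groups have abelian stabilisers.) The preimage of a $\half$-arc-transitive subgroup of $G/N$ is $\half$-arc-transitive, with the same stabiliser. A relevant pair is {\em reduced} if $G$ has no non-trivial semiregular normal subgroup. If $N$ is a maximal semiregular normal subgroup, then $(\Gamma/N,G/N)$ is reduced.

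The connected regular covers of a graph $\Delta$ whose covering group $Z$ is an elementary abelian $3$-group correspond to the subspaces $B$ of $H^1(\Delta,\FF_3)$, with $Z$ dual to $B$. An automorphism of $\Delta$ lifts if and only if it preserves $B$, and its lifts then act on $Z$ as it acts on the dual of $B$; see \cite{MMP}.

The following is the outcome of the census of Poto\v{c}nik and Po\v{z}ar.

\begin{theorem}[{\cite[Theorem 8 and the paragraph after it]{PP}}]
\label{the:census}
Suppose that a connected tetravalent graph of order at most $10752$ admits a $\half$-arc-transitive group with vertex-stabiliser $\D_4$. Then either the graph is arc-transitive, or it is one of the two $\half$-arc-transitive graphs of order $10752$ from \cite{CM,CPS}.
\end{theorem}

\subsection{Concerning vertex-stabilisers}

\begin{theorem}[{\cite{MN}; see also \cite{PV}}]
\label{the:MN}
Let $(\Gamma,G)$ be a relevant pair, let $H=G_v$, and let $g\in G$ map $v$ to an out-neighbour. Then there are involutions $x_i$ $(i\in\ZZ)$ with $x_i^g=x_{i+1}$, and integers $c\ge1$, $e\ge2c$ and $s=e+c$, such that:
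\begin{enumerate}
\item $G=\langle x_0,g\rangle$, $H=\langle x_0,\ldots,x_{s-1}\rangle$, and any $j\le s$ consecutive elements $x_i$ generate a group of order $2^j$;
\item the stabilisers in $H$ of an out-neighbour and of an in-neighbour of $v$ are $\langle x_1,\ldots,x_{s-1}\rangle$ and $\langle x_0,\ldots,x_{s-2}\rangle$, respectively;
\item $H$ has class $2$, $[x_i,x_j]=1$ for $|i-j|<e$, and $1\ne[x_0,x_e]\in\langle x_c,\ldots,x_{e-c}\rangle$.
\end{enumerate}
\end{theorem}

We keep this notation for every relevant pair, and we also put
$$n=|\mathrm V(\Gamma)|,\qquad K=\langle x_i: i\in\ZZ\rangle,\qquad P=[K,K].$$
Thus $K$ is the normal subgroup generated by the vertex-stabilisers, and $G/K$ is generated by $Kg$. Each element of $H$ is, in a unique way, a product of some of $x_0,\ldots,x_{s-1}$ in increasing order. We write $x_a\cdots x_b$ for such a product that begins with $x_a$ and ends with $x_b$. Intermediate factors may be absent, and for $a=b$ the product is just $x_a$.

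\begin{lemma}
\label{lem:P}
Let $(\Gamma,G)$ be a relevant pair. Let $y_0=x_0\cdots x_d$ be an element of $P_v$ with $d$ minimal, and put $y_i=y_0^{g^i}$, $t=s-d$ and $f=e-d$.
\begin{enumerate}
\item $P$ is perfect, and lies in every normal subgroup of $G$ that is not semiregular.
\item $K/P$ is elementary abelian of order $2^d$, and $K=P\langle x_i,\ldots,x_{i+d-1}\rangle$ for each $i$. Moreover, $n=|G:K|\,|P|/2^t$.
\item The $y_i$ are involutions that generate $P$. Any $j\le t$ consecutive ones generate a group of order $2^j$, and $P_v=\langle y_0,\ldots,y_{t-1}\rangle$.
\item $[y_i,y_j]=1$ for $|i-j|<f$, and $[y_0,y_f]=[x_0,x_e]\in\langle y_c,\ldots,y_{f-c}\rangle$. Moreover, $\langle y_0,y_f\rangle\cong\D_4$ and $t=f+c\le3f/2$.
\item Every vertex-transitive subgroup of $G$ containing $P$ is $\half$-arc-transitive.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be any normal subgroup with $L_v\ne1$; for example, $L=P$. Conjugating by a power of $g$, we find in $L_v$ an element $y_0=x_0\cdots x_d$, which we choose with $d$ minimal. The image of $\langle x_0,\ldots,x_{d-1}\rangle$ in $G/L$ has order $2^d$ and contains the image of $x_d$. It is therefore normalised by $g$, and equals $KL/L$. Since $x_c$ is central in $H$, its image is central in $KL/L$, and hence so is the image of every $x_i$. Thus $KL/L$ is elementary abelian and $P\le L$.

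Now take $L=P$. We obtain (2), and $|P_v|=2^t$. As $[x_0,x_e]\in P_v$, minimality gives $d\le e-2c$, that is, $f\ge2c$. In particular, the $y_i$ are involutions. Since $y_j\notin\langle x_0,\ldots,x_{j+d-1}\rangle$ for $0\le j<t$, comparing orders shows that $\langle y_0,\ldots,y_j\rangle=P\cap\langle x_0,\ldots,x_{j+d}\rangle$, a group of order $2^{j+1}$. Together with the bilinearity of commutators in $H$, this gives (4). Then $[P,P]$ is not semiregular, so $P$ is perfect.

The elements $y_0$ and $y_{t-1}$ swap the out-neighbours and the in-neighbours of $v$, respectively, which gives (5). It also shows that $Y\langle g\rangle$ is vertex-transitive, where $Y=\langle y_i:i\in\ZZ\rangle$. Hence $Y$ is generated by all the stabilisers $P_w$. So $Y$ is normal in $G$, and $Y=P$ by (1).
\end{proof}

The symbols $y_i,d,t,f$ keep this meaning from now on. Part (1) recovers the fact, proved in \cite{PP}, that $G$ is non-solvable. The next lemma is a variant of the shifting argument that goes back to Tutte and Sims.

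\begin{lemma}
\label{lem:shift}
Let $(\Gamma,G)$ be a relevant pair.
\begin{enumerate}
\item Let $G$ act on a finite set, and let $X_j$ be the set of fixed points of $\langle y_0,\ldots,y_{j-1}\rangle$. If $X_j=X_{j+1}$, then $P$ fixes $X_j$ pointwise.
\item $P$ centralises every normal subgroup of $G$ of order less than $2^f$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X_j=X_{j+1}$, then $X_j\subseteq X_j^g$. So $X_j$ is $g$-invariant, and is fixed pointwise by every $y_i$. This proves (1).

Suppose that $P$ does not centralise a normal subgroup $N$. Being perfect, $P$ acts non-trivially on some chief factor $X$ of $G$ within $N$, and then $C_X(P)=1$. If $|X|$ is even, then $C_X(P_v)\ne1$, so (1) gives a chain of subgroups $X_0>X_1>\cdots>X_t$, and $|X|\ge2^t$. If $|X|$ is odd, then $X$ is elementary abelian. By Lemma~\ref{lem:P}(1), $C_G(X)$ is semiregular. Hence $\langle y_0,\ldots,y_{f-1}\rangle\cong\ZZ_2^f$ acts faithfully on $X$, and $|X|\ge3^f$.
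\end{proof}

\subsection{Concerning a family of arc-transitive graphs}
\label{sec:Delta}

Let $T$ be $\PSL_2(7)$ or $\Alt_6$. The Sylow $2$-subgroups of $T$ are isomorphic to $\D_4$, and $T$ has two classes of Klein four-subgroups. These classes are swapped by $\Aut(T)$, and the subgroup $T^\circ$ that preserves them is $\PSL_2(7)$ or $\Sym_6$, respectively. Call two four-subgroups {\em adjacent} if they generate a Sylow $2$-subgroup. This defines a cubic bipartite graph (the Heawood graph or Tutte's $8$-cage) whose parts are the two classes. The group $T$ is transitive on its edges, and on the $2$-arcs that start in a given part. The stabiliser of a vertex is a maximal subgroup $\Sym_4$, that of an edge $\{V,V'\}$ is $\langle V,V'\rangle$, and that of a $2$-arc $(V,V',V'')$ is $V'$.

Let $M=T_0\times\cdots\times T_{k-1}$ be a product of copies of $T$ indexed by $\ZZ_k$, and let $M^\circ=(T^\circ)^k\le\Aut(M)$. Denote the two classes of four-subgroups of $T_j$ by $\cC_j$ and $\cC_{j+k}$, with indices in $\ZZ_{2k}$. Let $1\le c\le k$, let $r=3k-c$, and let $\ell$ be a positive multiple of $2k$. A sequence $(i;V_0,V_1,\ldots)$ with $i\in\ZZ_\ell$ is {\em admissible} if
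$$V_j\in\cC_{i+j},\qquad V_j\text{ is adjacent to }V_{j+k},\qquad V_j\ne V_{j+2k},$$
whenever the terms are defined. The graph $\Delta(T,k,c,\ell)$ has the admissible sequences $(i;V_0,\ldots,V_{r-1})$ as its vertices, and each admissible sequence $(i;V_0,\ldots,V_r)$ gives an edge, oriented from $(i;V_0,\ldots,V_{r-1})$ to $(i+1;V_1,\ldots,V_r)$. The vertices with a given $i$ form the $i$-th {\em layer}. The members of orders $42$, $90$ and $8100$ occur among the exceptional graphs in \cite{SV}.

Three kinds of automorphisms will be used. The group $M^\circ$ acts term by term and preserves each layer. An automorphism $\theta$ of $M$ with $\cC_j^\theta=\cC_{j+1}$ for all $j$ acts term by term and adds $1$ to $i$; we call it a {\em shift}. Finally, an automorphism $\rho$ of $M$ with $\cC_j^\rho=\cC_{-j}$ for all $j$ acts by
$$(i;V_0,\ldots,V_{r-1})\mapsto(1-r-i;V_{r-1}^\rho,\ldots,V_0^\rho),$$
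and reverses the orientation. Both $\theta$ and $\rho$ exist in $\Aut(M)=\Aut(T)\wr\Sym_k$, and both normalise the actions of $M$ and $M^\circ$.

\begin{lemma}
\label{lem:Delta}
The graph $\Delta(T,k,c,\ell)$ is connected, tetravalent and arc-transitive, and has order $\ell|T|^k/2^{2k+c}$.
\end{lemma}

\begin{proof}
A vertex consists of an edge in each of $c$ of the cubic graphs, and a $2$-arc in each of the other $k-c$. It extends in two ways at either end. As $r+1\le3k$, the group $M$ is transitive on each layer, and on the edges leading from one layer to the next. This gives the order and the valence, and $\theta$ and $\rho$ give arc-transitivity.

Following a long directed walk, we see that the stabiliser in $T_j$ of a connected component contains the stabilisers of three consecutive edges of the cubic graph. These generate $T_j$. Hence a component is $M$-invariant. It also meets every layer, so it is the whole graph.
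\end{proof}

Call a relevant pair {\em standard} if $P=T_0\times\cdots\times T_{k-1}$ as above, with $y_i\in T_i$ for all $i$, $f=2k$ and $[y_0,y_{2k}]=y_k$.

\begin{lemma}
\label{lem:model}
If $(\Gamma,G)$ is standard, then $\Gamma\cong\Delta(T,k,c,|G:K|)$, in such a way that $P$ acts as $M$, $K$ as a subgroup of $M^\circ$, and $g$ as a shift. In particular, $n\ge2k(|T|/8)^k$ and $s\le3k+d$, where $d=0$ if $T=\PSL_2(7)$, and $d\le k$ if $T=\Alt_6$.
\end{lemma}

\begin{proof}
Note that $c\le f/2=k$. The four-subgroup $U_j=\langle y_j,y_{j+k}\rangle$ of $T_j$ is adjacent to $U_{j+k}$ and distinct from $U_{j+2k}$, because $[y_j,y_{j+2k}]=y_{j+k}$. Let $\cC_j$ be its class, so that $\cC_j^g=\cC_{j+1}$.

Put $A=\langle x_k,\ldots,x_{k+d-1}\rangle$, so that $K=PA$ and $H=P_vA$. Since $e=2k+d$, the group $A$ centralises $y_j$ for $-k\le j<3k$, and hence $U_j$ for $-k\le j<2k$. Thus $K$ fixes every class $\cC_j$, and $2k$ divides $\ell=|G:K|$. So $G$ acts on $\Delta(T,k,c,\ell)$, an element of $Kg^a$ conjugating the terms and adding $a$ to $i$. This action is vertex-transitive.

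The stabiliser in $P$ of the vertex $w=(c-k;U_{c-k},\ldots,U_{2k-1})$ is
$$\prod_{0\le j<c}\langle y_j,y_{j+k},y_{j+2k}\rangle\times\prod_{c\le j<k}\langle y_j,y_{j+k}\rangle=P_v.$$
Hence $G_w=P_vA=H$. As $w^g$ is an out-neighbour of $w$ and both graphs are tetravalent, the map $v^x\mapsto w^x$ $(x\in G)$ is the required isomorphism.
\end{proof}

\section{Proof of the main results}

\subsection{Pairs with fewer than $3.57^s$ vertices}

If $(\Gamma,G)$ is reduced, then by Lemma~\ref{lem:P} the group $P$ is the unique minimal normal subgroup of $G$. Thus $P\cong T^k$ for a non-abelian simple group $T$ containing $\D_4$, and $G\le\Aut(T)\wr\Sym_k$. Let $m$ be the $2$-rank of $T$, and let $o\ge1$ be an upper bound for the $2$-rank of $\Out(T)$.

\begin{lemma}
\label{lem:bounds}
Let $(\Gamma,G)$ be reduced.
\begin{enumerate}
\item $t\le3km/2$ and $d\le ko$.
\item If $K$ does not normalise the simple factors of $P$, then $2^t\le|T|_2^{k/2}$. If it does and $d>0$, then $2^t\le|C_T(\alpha)|_2^k$ for some involution $\alpha\in\Aut(T)\setminus T$.
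\item Suppose that $T$ acts by projective linear transformations, without fixed points, on each of some finite projective spaces of characteristic $2$, whose dimensions add up to $\mu$. If the action on their disjoint union extends to $\Aut(T)$, then $t\le k\mu$. If moreover $k=1$, then $t-1$ is at most the sum of the projective dimensions of the fixed subspaces of $y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $t\le3f/2$ and $f\le km$. The group $K/P$ is an elementary abelian subgroup of $\Out(T)\wr\Sym_k$. An orbit of length $2^j$ on the factors contributes at most $j+o\le2^jo$ to its rank, because an element fixing one factor of the orbit is determined on the whole orbit by its action on that factor.

(2) We have $K=PA$, where $A=\langle x_c,\ldots,x_{c+d-1}\rangle$ is elementary abelian and centralises $P_v$. The orbits of $A$ on the factors are those of the normal subgroup $K$, so they have equal length. An element of $P_v$ is determined by one component from each orbit, which gives the first claim. In the second case, $K$ induces an outer automorphism on some factor, and hence on each. So each projection of $P_v$ centralises an outer involution.

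(3) The group $G$ acts on $k$ disjoint copies of the union, and $P$ fixes no point. In each of the spaces, the fixed points of a $2$-subgroup of $P$ form a non-empty subspace. Let $\varphi_j$ be the sum of the dimensions of these subspaces for $\langle y_0,\ldots,y_{j-1}\rangle$. By Lemma~\ref{lem:shift}(1), $k\mu=\varphi_0>\varphi_1>\cdots>\varphi_t\ge0$.
\end{proof}

For even $q$, part (3) applies to $\PSL_j(q)$ with $\mu=2j-2$ (the natural space and its dual), and to $\PSp_4(q)$ with $\mu=6$ (the natural space and its twist by a graph automorphism). It applies to the other classical groups of dimension $j\ge4$, except $\POm_8^+(q)$, with $\mu=j-1$. It also applies with $\mu=5$ to $\Alt_8\cong\POm_6^+(2)$, and to $\M_{22}$ and $\J_2$ acting on $\PG(5,4)$.

\begin{lemma}
\label{lem:generic}
If $(\Gamma,G)$ is reduced and $T$ is neither $\PSL_2(7)$ nor $\Alt_6$, then $n\ge3.57^s$.
\end{lemma}

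\begin{proof}
It suffices to find $\sigma$ with $t\le k\sigma$ and
\begin{equation}
\label{eq:crit}
|T|\ge7.14^\sigma\,3.57^o,
\end{equation}
for then $n\ge|T|^k/2^t\ge3.57^{t+d}$. If $d=0$, the factor $3.57^o$ may be omitted.

The groups $\PSL_2(q)$ with $q\not\equiv\pm1\pmod8$, $\PSU_3(q)$ with $q$ even, ${}^2B_2(q)$ and ${}^2G_2(q)$ contain no $\D_4$. All the other groups, apart from $\Alt_8$, $\Alt_9$, $\PSL_3(4)$ and $\PSL_5(2)$, are covered by Table~\ref{table:groups}, where $\PSp_4(3)$ is treated as $\PSU_4(2)$. In each line we display the group for which \eqref{eq:crit} is tightest.

\begin{table}[!ht]\footnotesize
\caption{Verification of \eqref{eq:crit}. Orders are rounded down, and the last column is rounded up.}
\label{table:groups}
\centering
\setlength{\tabcolsep}{3pt}
\begin{tabular}{l c c l l l}
\hline\hline
\\[-2ex]
$T$ & $\sigma$ & $o$ & tightest & $|T|$ & $7.14^\sigma3.57^o$\\
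\hline
\\[-2ex]
$\Alt_j$, $j=7$ or $j\ge10$ & $3\lfloor j/4\rfloor$ & 1 & $\Alt_{12}$ & $2.39\cdot10^8$ & $1.73\cdot10^8$\\
$\M_{22}$ & $5^*$ & 1 & & $443520$ & $66300$\\
other sporadic, ${}^2F_4(2)'$ & $3m/2$ & 1 & $\J_2$ & $604800$ & $473000$\\
\hline
\multicolumn{6}{l}{\em $q$ odd}\\
$\PSL_2(17)$ & $3$ & 1 & & $2448$ & $1300$\\
$\PSL_2(q)$ $(q\ge23)$, $\PSL_3^\pm(q)$ & $3$ & 2 & $\PSL_3(3)$ & $5616$ & $4640$\\
$\PSL_4^\pm(3)$, $\PSp_4(q)$ $(q\ge5)$ & $6$ & 2 & $\PSU_4(3)$ & $3.26\cdot10^6$ & $1.69\cdot10^6$\\
$\PSL_4^\pm(q)$ $(q\ge5)$ & $6$ & 3 & $\PSL_4(5)$ & $7.25\cdot10^9$ & $6.03\cdot10^6$\\
other classical, dim.\ $j\ge5$ & $3(j-1)/2$ & 3 & $\POm_7(3)$ & $4.58\cdot10^9$ & $2.20\cdot10^9$\\
$G_2(q)$, ${}^3D_4(q)$ & $9/2$ & 1 & $G_2(3)$ & $4.24\cdot10^6$ & $24800$\\
other exceptional & $27/2$ & 2 & $F_4(3)$ & $5.7\cdot10^{24}$ & $4.3\cdot10^{12}$\\
\hline
\multicolumn{6}{l}{\em $q$ even}\\
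$\PSL_j(q)$, $j\ge3$ & $(2j-2)^*$ & 2 & $\PSL_6(2)$ & $2.01\cdot10^{10}$ & $4.39\cdot10^9$\\
$\PSp_4(q)$ $(q\ge4)$ & $6^*$ & 1 & $\PSp_4(4)$ & $979200$ & $473000$\\
$\POm_8^+(2)$ & $9$ & 1 & & $1.74\cdot10^8$ & $1.73\cdot10^8$\\
$\POm_8^+(q)$ $(q\ge4)$ & $9\log_2q$ & 2 & $\POm_8^+(4)$ & $6.7\cdot10^{16}$ & $3.0\cdot10^{16}$\\
other classical, dim.\ $j\ge4$ & $(j-1)^*$ & 2 & $\PSU_4(2)$ & $25920$ & $4640$\\
$E_6^\pm(q)$ & $24\log_2q$ & 2 & ${}^2E_6(2)$ & $7.6\cdot10^{22}$ & $4.0\cdot10^{21}$\\
other exceptional & $3m/2$ & 1 & $G_2(4)$ & $2.51\cdot10^8$ & $1.73\cdot10^8$\\
\hline
\end{tabular}
\end{table}

The starred values of $\sigma$ come from Lemma~\ref{lem:bounds}(3). The others come from Lemma~\ref{lem:bounds}(1) and the $2$-ranks in \cite[Table 3.3.1, Theorem 4.10.5, Proposition 5.2.10 and Table 5.6.1]{GLS}. In particular, for odd $q$, a classical group of dimension $j\ge5$ has $m\le j-1$, and an exceptional group has $m\le9$. The Tits group has $m=5$. In the last line, $2^m=q^3,q^5,q^5,q^{11},q^{27},q^{36}$ for the types $G_2,{}^3D_4,{}^2F_4,F_4,E_7,E_8$, respectively.

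It remains to consider $\Alt_8$, $\Alt_9$, $\PSL_3(4)$ and $\PSL_5(2)$, of orders $20160$, $181440$, $20160$ and $9999360$. If $d=0$, Lemma~\ref{lem:bounds}(1,3) allows $\sigma=5,6,4,8$, respectively, and $|T|\ge7.14^\sigma$ in each case. Suppose that $d>0$. The four groups have $|T|_2=2^6,2^6,2^6,2^{10}$, and outer involutions $\alpha$ satisfy $|C_T(\alpha)|_2\le2^4,2^4,2^3,2^4$. So Lemma~\ref{lem:bounds}(2) allows $\sigma=4,4,3,5$, and \eqref{eq:crit} holds with $o=1,1,2,1$.
\end{proof}

\begin{lemma}
\label{lem:rank2}
Let $(\Gamma,G)$ be reduced, with $T=\PSL_2(7)$ or $\Alt_6$. If the pair is not standard, then $t\le3k/2$ and $n\ge3.57^s$.
\end{lemma}

\begin{proof}
Both groups satisfy \eqref{eq:crit} with $\sigma=3/2$ (and $o=1,2$, respectively). We may thus assume that $t>3k/2$ and show that the pair is standard. By Lemma~\ref{lem:bounds}(2), $K$ normalises the factors, so $g$ permutes them cyclically. Let $u_i$ be the projection of $y_i$ to one fixed factor, and put
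$$I=\{i\in\ZZ:[u_i,u_{i+f}]\ne1\}.$$
This set is non-empty and invariant under translation by $k$.

Consider the elements $u_i$ with $i\in I$ in an interval of $f$ consecutive integers. They commute. A non-empty product of distinct ones, with least index $i$, does not commute with $u_{i+f}$, and so is non-trivial. Since $T$ has $2$-rank $2$, we conclude that
\begin{equation}
\label{eq:two}
\text{any $f$ consecutive integers include at most two elements of $I$.}
\end{equation}

Let $z_i=[y_i,y_{i+f}]$. Write $z_0=y_a\cdots y_b$ with $0<a\le b<f$, where again intermediate factors may be absent, and put $a'=f-b$. Both $z_0$ and $z_{a+a'}=y_{2a+a'}\cdots y_{a+f}$ lie in the group $\langle y_a,\ldots,y_{a+f}\rangle$ of class $2$. Hence
$$[z_0,z_{a+a'}]=[y_a,y_{a+f}]=z_a.$$
So $j\in I$ implies $j-a\in I$ and $j+a'\in I$. Being periodic, $I$ is invariant under translation by $a$ and by $a'$.

Let $j\in I$. Applying \eqref{eq:two} to $j,j+a,j+a+a'$ gives $a+a'\ge f$, that is, $a=b$. Applying it to $j,j+a,j+a'$ gives $a=a'$. Therefore $f=2a$ and $z_i=y_{i+a}$, so that $I=\{i:u_i\ne1\}$. By \eqref{eq:two}, $I$ is a single residue class modulo $a$, and so $a$ divides $k$. As $3k/2<t\le3f/2=3a$, we have $a=k$. Thus $y_0$ has exactly one non-trivial component, and the pair is standard.
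\end{proof}

\begin{lemma}
\label{lem:cover}
Let $(\Gamma,G)$ be a relevant pair and let $N$ be a maximal semiregular normal subgroup of $G$.
\begin{enumerate}
\item If $n<3.57^s$, then $(\Gamma/N,G/N)$ is standard, say with $PN/N\cong T^k$, and $|N|<4^k$.
\item If the conclusion of {\rm(1)} holds, then the centre $Z$ of $P$ is an elementary abelian $3$-subgroup of $N$, trivial when $T=\PSL_2(7)$, and $(\Gamma/Z,G/Z)$ is standard.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The quotient is standard by Lemmas~\ref{lem:generic} and~\ref{lem:rank2}. Suppose that $|N|\ge4^k$. By Lemma~\ref{lem:model}, either $n\ge84^k$ and $s\le3k$, or $n\ge180^k$ and $s\le4k$. Since $3.57^3<84$ and $3.57^4<180$, this is a contradiction.

(2) Let $\bar d$ be the value of $d$ for the quotient. Clearly $\bar d\le d$. As the quotient is standard and $H$ embeds in $G/N$, the element $[x_0,x_e]$ of $P_v$ has the form $x_k\cdots x_{k+\bar d}$. Hence $d=\bar d$ and $f=2k$, and the $y_i$ map to the corresponding elements of the quotient. By Lemma~\ref{lem:shift}(2), $P$ centralises $N$. Thus $Z=P\cap N$, and $P$ is a central product of $k$ perfect central extensions of $T$.

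The Schur multipliers of $\PSL_2(7)$ and $\Alt_6$ have orders $2$ and $6$, and in the double covers the involutions of $T$ lift only to elements of order $4$. Now $y_j$ is an involution of $P$ lying over an involution of $T_j$, and $Z$ has exponent dividing $6$. It follows that the centre of each of the $k$ extensions has odd order. This gives the claims about $Z$. The isomorphism $P/Z\cong PN/N$ shows that $(\Gamma/Z,G/Z)$ is standard.
\end{proof}

\subsection{Graphs on at most $10752$ vertices}

\begin{lemma}
\label{lem:small}
Let $(\Gamma,G)$ be reduced, with $n\le10752$ and $T$ neither $\PSL_2(7)$ nor $\Alt_6$. Then $k=1$ and $t=3$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:generic} gives $s\le7$, so $|T|^k\le2^7\cdot10752=1376256$. As $T$ contains $\D_4$, we have $|T|\ge|\PSL_2(17)|=2448$, and so $k=1$. Suppose that $t\ge4$, so that $m\ge f\ge3$. The simple groups of order at most $1376256$ that contain both $\D_4$ and $\ZZ_2^3$ are
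$$\PSU_4(2),\quad\PSL_3(4),\quad\M_{22},\quad\J_2,\quad\PSp_4(4),\quad\Alt_8,\quad\Alt_9,\quad\M_{12}.$$
For the first two, Lemma~\ref{lem:bounds}(3) gives $t\le3$; for $\PSL_3(4)$ we use that $y_0$ fixes just a line in each of the two planes. For the next three it gives $t\le5,5,6$, whence $n\ge13860$, $18900$, $15300$, respectively.

A Sylow $2$-subgroup of $\Alt_8$ or $\Alt_9$ has rank $4$ and contains only one subgroup $\ZZ_2^4$. Since $P_v$ contains two distinct subgroups $\ZZ_2^f$, we have $f=3$ and $t=4$ for these groups. For $\Alt_9$ this gives $n\ge11340$.

Let $T=\Alt_8\cong\PSL_4(2)$. Lemma~\ref{lem:bounds}(3), applied to $\PG(3,2)$ and its dual, shows that the $y_i$ are transvections. Two transvections commute if and only if the centre of each lies on the axis of the other. As $\langle y_0,y_3\rangle\cong\D_4$, the commutator $[y_0,y_3]$ is a transvection that shares its centre with one of $y_0,y_3$ and its axis with the other. It equals $y_1$, $y_2$ or $y_1y_2$, and in each case two consecutive $y_i$ share a centre or an axis. Conjugating, and using the duality if necessary, we may assume that $y_0$ and $y_1$ share a centre. Since $g^2\in T$, so do $y_2$ and $y_3$. But $y_0$ commutes with $y_2$, and $y_1$ with $y_3$. The criterion above now shows that $y_0$ commutes with $y_3$, a contradiction.

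Finally, let $T=\M_{12}$. Here $m=3$, so $t=4$ and $n=5940\,|G:K|$. Thus $G=K$ and $P$ is vertex-transitive, and we may replace $G$ by $P$. Now $G=\M_{12}$, $s=4$ and $e=3$, and $x_0x_3$ has order $4$, with its square in the centre $\langle x_1,x_2\rangle$ of $H$. We use the two $5$-transitive actions of $G$ on $12$ points. An involution has $0$ or $4$ fixed points, the same number in both actions. An element of order $4$ has no fixed point in one action and four in the other. No four-group fixes four points. A point-stabiliser has semidihedral Sylow $2$-subgroups, and so contains no non-cyclic abelian group of order $8$.

Suppose first that $x_i$ has a set $\Phi_i$ of four fixed points, and choose the action in which $x_0x_3$ has none, so that $\Phi_0\cap\Phi_3=\emptyset$. Two distinct commuting involutions have at most two common fixed points. If the $H$-invariant set $\Phi_1\cap\Phi_2$ were non-empty, a point would be fixed by a subgroup of order $8$ of $H$ containing $\langle x_1,x_2\rangle$. Such a subgroup is abelian and non-cyclic. Hence $\Phi_i\cap\Phi_{i+1}=\emptyset$ for all $i$. The sets $\Phi_0\cup\Phi_2$ and $\Phi_1\cup\Phi_3$ are therefore disjoint, and each has at least six points. They form a partition preserved by $x_0$ and $g$, contrary to primitivity.

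Suppose now that the $x_i$ have no fixed points, and choose the action in which $x_0x_3$ has four. Then $(x_0x_3)^2=x_1x_2$. The five conjugate involutions $x_0x_1$, $x_1x_2$, $x_2x_3$, $x_0x_2=(x_0x_1)^{x_3}$ and $x_1x_3$ have four fixed points each, while $x_0x_1x_2=x_0^{x_3}$ has none. By the orbit-counting lemma, $E=\langle x_0,x_1,x_2\rangle$ has $(12+12)/8=3$ orbits, and $H$ has more than $(12+20)/16=2$. Hence $E$, $E^g$ and $H$ have the same three orbits. These are permuted by $G=\langle H,g\rangle$, again contrary to primitivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Let $\Gamma$ be a tetravalent $\half$-arc-transitive graph of order at most $10752$ with a non-abelian vertex-stabiliser, and let $N$ be a maximal semiregular normal subgroup of $\Aut(\Gamma)$. Put $G=\Aut(\Gamma)/N$, and let all our notation refer to the reduced pair $(\Gamma/N,G)$.

We claim that $t=3$ and that $K/P$ has a complement $L/P$ in $G/P$. Granting this, we have $G=LK=LH$ and $L_v=P_v\cong\D_4$. By Lemma~\ref{lem:P}(5), $L$ is $\half$-arc-transitive. Its preimage in $\Aut(\Gamma)$ is $\half$-arc-transitive with stabiliser $\D_4$, and Theorem~\ref{the:census} completes the proof.

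Suppose first that $k=1$. Then $t=3$, by Lemma~\ref{lem:small} or because $|T|_2=8$, and so $|T|\le86016$. The simple groups in this range that contain $\D_4$ are $\PSL_2(q)$ for $q\in\{7,9,17,23,25,31,41,47,49\}$, $\Alt_7$, $\Alt_8$, $\PSL_3(3)$, $\PSL_3(4)$, $\PSU_3(3)$, $\PSU_4(2)$ and $\M_{11}$. For each of them, $\Out(T)$ has elementary abelian Sylow $2$-subgroups. So $K/P$ has a complement in a Sylow $2$-subgroup of $G/P$, and hence in $G/P$ by Gasch\"utz's theorem.

Suppose now that $k\ge2$, so that $T$ is $\PSL_2(7)$ or $\Alt_6$ by Lemma~\ref{lem:small}. If the pair is standard, then $n\ge1764$ or $n\ge8100$, respectively, and so $|N|\le6$ or $N=1$. Lemma~\ref{lem:cover}(2) then applies to $(\Gamma,\Aut(\Gamma))$ with $Z=1$. By Lemmas~\ref{lem:Delta} and~\ref{lem:model}, $\Gamma$ is arc-transitive, a contradiction.

So the pair is not standard, and Lemma~\ref{lem:rank2} gives $t\le3k/2$ and $n\ge|G:K|\,(|T|/2^{3/2})^k$. This forces $T=\PSL_2(7)$, $k=2$, $t=3$ and $|G:K|\le3$. As $G/P\le\Out(P)\cong\D_4$, we have $|G:K|\le2$. If $K/P$ has no complement, then $G/P$ is cyclic of order $4$ and $K/P$ is the centre of $\Out(P)$. Then $K$ normalises both factors and $d=1$. An outer involution of $T$ has centraliser $\Sym_3$ in $T$, so Lemma~\ref{lem:bounds}(2) gives $t\le2$. This contradiction proves the claim.
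\end{proof}

\subsection{Graphs with a large vertex-stabiliser}

In view of Lemma~\ref{lem:cover}, we have to understand the covers of $\Delta=\Delta(\Alt_6,k,c,\ell)$ whose covering group is an elementary abelian $3$-group centralised by the lift of $M$. They correspond to the subspaces of
$$W=H^1(\Delta,\FF_3)^M.$$

\begin{lemma}
\label{lem:W}
We have $W=W_*\oplus W_0\oplus\cdots\oplus W_{k-1}$, with all summands of dimension $1$. The group $M^\circ=\Sym_6^k$ acts trivially on $W_*$, and acts on $W_j$ by the sign of the $j$-th coordinate. A shift maps $W_j$ to $W_{j+1}$, and $\rho$ maps $W_j$ to $W_{-j}$. Every automorphism of $\Delta$ that normalises $M$ preserves $W_*$, and acts on $W/W_*$ as it does on $H^2(M,\FF_3)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the lift of $M$ to the universal covering tree, an extension of $\pi_1(\Delta)$ by $M$. With coefficients in $\FF_3$, the five-term exact sequence reads
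$$0\to H^1(M)\to H^1(\Pi)\to W\to H^2(M)\to H^2(\Pi),$$
and it is natural for automorphisms normalising $M$. The group $\Pi$ acts on the tree without inversions, its stabilisers are finite $2$-groups, and the quotient is a cycle of length $\ell$. So $\Pi$ has the same cohomology modulo $3$ as this cycle (see \cite[Chapter VII]{Brown}). Hence $H^2(\Pi)=0$, and as $H^1(M)=0$, the image $W_*$ of $H^1(\Pi)$ has dimension $1$. The group $M^\circ$ acts trivially on the cycle, and thus on $W_*$.

Further, $H^2(M)=\bigoplus_jH^2(T_j)$. The space $H^2(\Alt_6)$ has dimension $1$ and is negated by odd permutations, since these invert the centre of $3.\Alt_6$. The required summands are the common eigenspaces of the elementary abelian $2$-group $M^\circ/M$.
\end{proof}

Thus $M^\circ$ induces all {\em sign changes} on $W_0\oplus\cdots\oplus W_{k-1}$.

\begin{lemma}
\label{lem:lower}
For every $s\ge3$ we have $h(s)\ge\min\{F(s),3.57^s\}$.
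\end{lemma}

\begin{proof}
Let $(\Gamma,G)$ be a relevant pair with $G=\Aut(\Gamma)$ and $n<3.57^s$. By Lemmas~\ref{lem:model} and~\ref{lem:cover}, $\Gamma/Z\cong\Delta(T,k,c,\ell)$. As $\Gamma$ is not arc-transitive, $Z\ne1$, and so $T=\Alt_6$. The cover corresponds to a non-zero $G$-invariant subspace $B$ of $W$, and
$$n\ge2k\,45^k\,|B|,\qquad s\le3k+d.$$
No sign change maps $B^\rho$ to $B$, since otherwise an orientation-reversing automorphism would lift to $\Gamma$.

Let $d=0$, and suppose that $B$ is spanned by $w+u$, with $w\in W_*$ and $u\in\bigoplus W_j$. As $B$ is invariant under a shift, the coordinates of $u$ are all zero or all non-zero. Then $B^\rho$ is spanned by a vector $w+u'$, where $u'$ has the same support as $u$. A sign change maps $u'$ to $u$, which is impossible. Hence $|B|\ge9$ and $n\ge18k\,45^k>F(3k)\ge F(s)$.

Let $d>0$. The group $K/P\cong\ZZ_2^d$ acts faithfully on $W$ by sign changes, and is normalised by a shift. So it acts on each $W_j$ by a non-trivial character $\chi_j$, and the relation $\chi_i=\chi_j$ is congruence modulo some divisor $\nu$ of $k$. By faithfulness, $\nu\ge d$. We have
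$$B=(B\cap W_*)\oplus\bigoplus_JB_J,\qquad B_J=B\cap\bigoplus_{j\in J}W_j,$$
where $J$ runs over the residue classes modulo $\nu$. The shift permutes the $B_J$ transitively. They are non-zero, since otherwise $B^\rho=B$.

Suppose that $\dim B_J\le2$. For $j\in J$, the $j$-th coordinate is a non-zero functional on $B_J$, and so defines a point $p_j$ in the projective space of the dual of $B_J$. The relation ``$i,j$ lie in the same class $J$, and $p_i=p_j$'' is a translation-invariant equivalence on $\ZZ_k$. It is therefore invariant under $j\mapsto-j$, and so coincides with the corresponding relation for $B^\rho$. Every permutation of the points of $\PG(1,3)$ is induced by a linear map. Hence, for each $J$, there is an isomorphism $(B^\rho)_J\to B_J$ under which the coordinates correspond up to sign. This means that a sign change maps $B^\rho$ to $B$, a contradiction.

Thus $|B|\ge27^\nu\ge27^d$, and
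$$n\ge54k\,45^k\,27^{d-1}\ge18(3k+d-1)\,45^k\,45^{(d-1)/3}=F(3k+d)\ge F(s).\qedhere$$
\end{proof}

Removing unwanted automorphisms by passing to a cover is an established method; see \cite{CPS,SX,Zhou}. In the following construction a cover of degree $27$ is enough, however large the stabiliser is.

\begin{lemma}
\label{lem:upper}
Let $k$ be a multiple of $13$, let $1\le c\le k$, and put $s=2k+c+1$ and $n=54k\,45^k\,2^{k-c}$. If $n<3.57^s$, then $h(s)\le n$.
\end{lemma}

\begin{proof}
Let $\Delta=\Delta(\Alt_6,k,c,2k)$ and let $\theta$ be a shift. After multiplying $\theta$ by a sign change if necessary, we can choose generators $w_j$ of $W_j$ with $w_j^\theta=w_{j+1}$ for all $j\in\ZZ_k$. Let $\xi\in\FF_{27}$ have order $13$, let $\Tr\colon\FF_{27}\to\FF_3$ be the trace, and put
$$B=\Big\{\sum_{j\in\ZZ_k}\Tr(a\xi^j)\,w_j: a\in\FF_{27}\Big\}.$$
This space has dimension $3$. Its coordinate functionals define points $p_j$ of $\PG(2,3)$, with $p_i=p_j$ if and only if $i\equiv j\pmod{13}$; in particular, all $13$ points occur. A sign change that preserves $B$ fixes every $p_j$, so it acts on $B$ as a scalar. It is therefore trivial or the sign change $\varepsilon$ that negates all the $W_j$.

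Let $\Gamma$ be the cover defined by $B$, with the orientation and the layers inherited from $\Delta$. It has order $n$, and $\langle M,\varepsilon,\theta\rangle$ lifts. The lift $\tilde M$ of $M$ is a central extension of $M$ by the covering group $Z$. It is perfect, because a homomorphism $\tilde M\to\FF_3$ that is non-trivial on $Z$ would pull back to $\Pi$ and give a non-zero element of $B\cap W_*$.

Let $G$ be the group of all orientation-preserving automorphisms of $\Gamma$. Then $(\Gamma,G)$ is relevant and $|G_v|\ge2^s$. By Lemma~\ref{lem:cover}, $P$ is a central extension of a power of $\PSL_2(7)$ or $\Alt_6$ by a $3$-group. It contains $\tilde M$, as $G/P$ is solvable. Since $\Gamma$ is connected, an element of $G$ that fixes a vertex preserves every layer, and hence so does $P$. But $\tilde M$ is transitive on each layer, so $|P:\tilde M|$ is a power of $2$. Comparing first the $5$-parts and then the $2$-parts of the orders, we get $P=\tilde M$. By Lemmas~\ref{lem:model} and~\ref{lem:W}, $K/P$ acts faithfully on $W/W_*$ by sign changes, and it preserves the image of $B$. So $|K/P|\le2$ and $|G_v|=2^s$.

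It remains to show that $G=\Aut(\Gamma)$. In a connected tetravalent $2$-arc-transitive graph, the order of the vertex-stabiliser divides $2^4\cdot3^6$ \cite{Gardiner}. As $s>4$, the group $\Aut(\Gamma)_v$ does not induce $\Sym_4$ on the neighbours of $v$. It does induce the transposition of the in-neighbours and that of the out-neighbours, so it preserves the partition into these two pairs. By connectedness, every automorphism of $\Gamma$ preserves or reverses the orientation.

Suppose that some automorphism reverses it. This automorphism normalises $G$, hence also the last term $\tilde M$ of the derived series of $G$, and its centre $Z$. So it projects to an automorphism $\phi$ of $\Delta$ that normalises $M$, preserves $B$, and maps layer $i$ to layer $a-i$ for some fixed $a$. For a vertex $u$ in layer $i$, the only factor of $M$ containing an element that fixes $u$ and swaps its out-neighbours is $T_{i+r}$. For the in-neighbours, the corresponding factor is $T_{i-1}$. Hence $T_{i+r}^\phi=T_{a-i-1}$, that is, $T_j^\phi=T_{b-j}$ for some fixed $b$.

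By Lemma~\ref{lem:W}, $\phi$ acts monomially on $W/W_*$, permuting the coordinates by $j\mapsto b-j$. It thus induces an element of $\PGL_3(3)$ that maps each $p_j$ to $p_{b-j}$. This is an involution with exactly one fixed point, whereas every involution of $\PGL_3(3)$ fixes a line pointwise. This contradiction shows that $\Gamma$ is $\half$-arc-transitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:growth}]
The general lower bound is Lemma~\ref{lem:lower}. Since $\ln3.57-\frac13\ln45>0.003678$, we have
$$\ln\big(3.57^s/F(s)\big)>0.003678\,s+\tfrac13\ln45-\ln\big(18(s-1)\big).$$
The right-hand side is positive at $s=2600$, and increases to infinity from there. Hence $F(s)<3.57^s$ and $h(s)\ge F(s)$ for $s\ge2600$.

For such $s$, let $k$ be the least multiple of $13$ with $3k\ge s-1$, and put $c=s-1-2k$. Then $c\ge1$ and $0\le k-c\le38$. The number $n=54k\,45^k\,2^{k-c}$ is at most a constant multiple of $F(s)$, so $n<3.57^s$ for all sufficiently large $s$, and then $h(s)\le n$ by Lemma~\ref{lem:upper}. As $h(s)$ is finite for every $s\ge3$ \cite{SX}, the ratio $h(s)/F(s)$ is bounded. Finally, if $s\ge2600$ and $s\equiv1\pmod{39}$, then $c=k$ and $n=F(s)<3.57^s$, so $h(s)=F(s)$.
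\end{proof}

\end{document}
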